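# An elementary proof of the girth formula for the Grothendieck constant of K₅-minor-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurent and Varvitsiotis proved that a $K_5$-minor-free graph of girth $g$ has Grothendieck constant $\frac{g}{g-2}\cos\frac{\pi}{g}$. Their proof rests on the Seymour–Barahona–Mahjoub description of the cut polytope. We give a short proof from first principles, including the polyhedral part. In a minimal counterexample, the tight cycles through a single vertex define a graph of minimum degree three. That graph has a $K_4$ minor, which the vertex completes to a $K_5$ minor.

## 1. Introduction

For a finite simple graph $G=(V,E)$ and $w\in\mathbb R^E$, put

$$\operatorname{ip}(w)=\max_{x\in\{\pm1\}^V}\sum_{ij\in E}w_{ij}x_ix_j,\qquad \operatorname{sdp}(w)=\max_{\|u_i\|=1}\sum_{ij\in E}w_{ij}\langle u_i,u_j\rangle,$$

where $u_i\in\mathbb R^V$. The *Grothendieck constant* of $G$ is $\kappa(G)=\sup_{w\ne0}\operatorname{sdp}(w)/\operatorname{ip}(w)$; see [1].

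**Theorem 1 (Laurent–Varvitsiotis [8]).** *If $G$ has no $K_5$ minor, is not a forest, and has girth $g$, then*
$$\kappa(G)=\frac{g}{g-2}\cos\frac\pi g .$$

### Previous proofs

The proof in [8] is the only one I know, and the recent paper [16] quotes the formula from there. It combines the semidefinite value of a cycle [3, 15] with a theorem of Seymour [12] and Barahona–Mahjoub [2]: the cycle inequalities describe the cut polytope of a $K_5$-minor-free graph. Nearly all the difficulty lies in that theorem. I know three routes to it.

1. **Decomposition** [12, 2, 5]. Wagner's structure theorem [14] reduces the problem to planar graphs, one exceptional graph, and clique sums. Each needs its own argument.
2. **Lehman's theorem.** Guenin [7] proved a stronger result, excluding only odd-$K_5$ minors. Schrijver's short proof [11] quotes Lehman's structure theorem for minimally nonideal matrices [9]. It then builds the minor from three cycles and three covers, using a separate inductive lemma on signed minors.
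3. **Integral packing.** Geelen and Guenin [6] avoid Lehman's theorem by a longer argument, which proves a still stronger packing theorem.

### What is new

The contribution is a simpler complete proof of Theorem 1. It assumes only linear algebra and basic facts about vertices and faces of polytopes. It uses no planarity, decomposition, matching or flow theory, and it does not quote Lehman's theorem.

The proof is closest to the second route, and simplifies both halves of it.

- **Finding the minor.** Step 5 looks at the tight cycles through one *vertex*, instead of cycles and covers through one edge. This replaces the signed-minor construction by the fact that minimum degree three forces a $K_4$ minor, which we prove in a paragraph. To my knowledge this argument is new.
- **Replacing Lehman's theorem.** After one count, an exchange argument and a dual basis give all the structure we need (Steps 2 and 3). We need neither the case of degenerate projective planes, nor uniformity of the fractional vertex, nor the commutation of Lehman's two matrices.

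Several ideas are borrowed. Step 1 is the de Bruijn–Erdős-type count from the proof of Lehman's theorem [9, 13]. The conclusions of Step 2 are known parts of that theory [9, 10]. Versions of the statements in Steps 3 and 4 are deduced from Lehman's theorem in [7, 11]. We do not reprove the stronger odd-minor theorems of [6, 7], which Theorem 1 does not need.

## 2. Signed graphs and the formula

A *signed graph* is a graph with signs $\sigma\in\{\pm1\}^E$; loops and parallel edges are allowed. A path, cycle or walk is *odd* if the product of its signs is $-1$, and *even* otherwise. We identify paths and cycles with their edge sets. We write $\mathbf 1_F$ for the incidence vector of $F\subseteq E$, and $z(F)=\sum_{e\in F}z_e$.

*Switching* by $x\in\{\pm1\}^V$ replaces $\sigma_{ij}$ by $\sigma_{ij}x_ix_j$. It does not change which cycles are odd. The set
$$B(x)=\{ij\in E:\sigma_{ij}x_ix_j=-1\}$$
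is called a *signature*. We use three standard observations.

- A signature meets every odd cycle in an odd number of edges.
- An edge set $F$ meeting every odd cycle contains a signature. Indeed, switch so that a maximal forest of $G-F$ has all signs $+1$. All cycles of $G-F$ are even, so its other edges then have sign $+1$ too.
- An odd closed walk contains an odd cycle. Indeed, the edges it uses an odd number of times decompose into cycles, and one of these is odd.

Define
$$P(G,\sigma)=\{z\in[0,1]^E:\ z(C)\ge1\text{ for every odd cycle }C\}.$$
Section 3 proves the following form of the Seymour–Barahona–Mahjoub theorem.

**Theorem 2.** *If $G$ has no $K_5$ minor, then every vertex of $P(G,\sigma)$ is a $0/1$ vector.*

**Proof of Theorem 1.** Let $\varphi(n)=\frac n{n-2}\cos\frac\pi n$ for $n\ge3$. With $t=1-2/n$ we have $\varphi(n)=\sin(\pi t/2)/t$. By concavity of the sine, $\varphi$ decreases, and its limit is $1$.

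*Lower bound.* Let $1,\dots,g$ be the vertices of a shortest cycle, in order. Give weight $-1$ to the edge joining $g$ and $1$, weight $1$ to the rest of the cycle, and weight $0$ to all other edges. Then $\operatorname{ip}(w)=g-2$. The vectors $u_j=(\cos\frac{j\pi}g,\sin\frac{j\pi}g)$ give $\operatorname{sdp}(w)\ge g\cos\frac\pi g$.

*Upper bound.* Fix $w$ and unit vectors $u_i$. Write $w_e=\sigma_e|w_e|$ with $\sigma_e=\pm1$. Every odd cycle $C$ with $n$ edges satisfies
$$\sum_{ij\in C}\sigma_{ij}\langle u_i,u_j\rangle\le n\cos\frac\pi n=(n-2)\varphi(n)\le(n-2)\varphi(g).\tag{1}$$
To see the first inequality, number the vertices of $C$ modulo $n$ and define $(Sa)_i=\sigma_{i,i+1}a_{i+1}$ for $a\in\mathbb R^n$. The matrix $S$ is orthogonal and $S^n=-I$, so its eigenvalues have real part at most $\cos\frac\pi n$. Hence $\langle a,Sa\rangle\le\|a\|^2\cos\frac\pi n$. Apply this to each coordinate of the $u_i$ and add.

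By (1), the vector
$$z_{ij}=\frac12\Bigl(1-\frac{\sigma_{ij}\langle u_i,u_j\rangle}{\varphi(g)}\Bigr)$$
lies in $P(G,\sigma)$. By Theorem 2, some $0/1$ point of $P(G,\sigma)$ has $|w|$-weight at most $\sum_e|w_e|z_e$. Its support contains a signature $B(x)$. Therefore
$$\sum_{ij\in E}w_{ij}x_ix_j=\sum_e|w_e|-2\sum_{e\in B(x)}|w_e|\ \ge\ \sum_e|w_e|(1-2z_e)=\frac1{\varphi(g)}\sum_{ij\in E}w_{ij}\langle u_i,u_j\rangle .$$
Thus $\operatorname{sdp}(w)\le\varphi(g)\operatorname{ip}(w)$. ∎

## 3. Proof of Theorem 2

We first prove the one fact about minors that we need.

**Lemma (Dirac [4]).** *A simple graph $L$ of minimum degree at least three has a $K_4$ minor.*

*Proof.* We may assume that $L$ is connected. Choose a maximal nonempty connected vertex set $X$ such that $L-X$ contains a cycle $Z$. Such sets exist, since any single vertex is one. By maximality, every neighbour of $X$ lies on every cycle of $L-X$. Let $a$ be such a neighbour. Then $L-X-a$ is a forest containing an edge of $Z$, so it has two leaves $b,c$. These have degree at least three in $L$, so they are also neighbours of $X$. Thus $X$ has three neighbours $a,b,c$ on $Z$, which gives a $K_4$ minor. ∎

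Now let $(G,\sigma)$ be a counterexample to Theorem 2 with the least number $m$ of edges. Put $P=P(G,\sigma)$, and call a vertex of $P$ *fractional* if it is not a $0/1$ vector.

The face $z_e=1$ of $P$ is a copy of $P(G-e,\sigma)$. The face $z_e=0$ is empty if $e$ is an odd loop. Otherwise we can switch so that $\sigma_e=1$, and that face is a copy of $P(G/e,\sigma)$, because traversing $e$ changes neither the sign nor the $z$-length of a walk. By minimality,
$$\text{every fractional vertex of }P\text{ lies in }(0,1)^E.\tag{2}$$

So every fractional vertex $z$ has $m$ odd cycles that are *tight*, meaning $z(C)=1$, and have linearly independent incidence vectors. Call any such family, at any fractional vertex, a *basis*. For a basis $\mathcal A$, let $d_{\mathcal A}(e)$, or just $d(e)$, be the number of its members containing $e$.

The graph $G$ has no loops: an odd loop would contradict (2), and an even loop would lie in no member of a basis. No member of a basis equals $E$, since it would be the only cycle, forcing $m=1$ and a loop.

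### Step 1. Counting

*In any basis $\mathcal A$, every edge is avoided by some member, and*
$$|C|=d(e)\quad\text{whenever }C\in\mathcal A\text{ and }e\notin C.\tag{3}$$

Let $z$ be the vertex belonging to $\mathcal A$, and let $e\notin C\in\mathcal A$. By minimality, the restriction of $z$ to $E-e$ is a convex combination, with positive coefficients, of $0/1$ points of $P(G-e,\sigma)$. Each such point $p$ satisfies $p(D)=1$ for all $m-d(e)$ members $D$ avoiding $e$. These independent equations define an affine subspace of $\mathbb R^{E-e}$ of dimension $d(e)-1$.

For each $f\in C$ we have $z_f>0$, so one of the points is $1$ on $f$, and hence $0$ on $C-f$. These $|C|$ points are affinely independent. Thus $|C|\le d(e)$, and so
$$m=\sum_{C\in\mathcal A}\ \sum_{e\notin C}\frac1{m-|C|}\ \le\ \sum_{e\in E}\ \sum_{C\in\mathcal A:\,e\notin C}\frac1{m-d(e)}=\bigl|\{e:d(e)<m\}\bigr|\le m .$$
Equality holds throughout, which proves both assertions.

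### Step 2. Exchange

*No two bases differ in exactly one member.*

Suppose that $\mathcal A$ and $\mathcal A'=\mathcal A-C+C'$ are bases, with $C'\ne C$. Choose $e\in C'\setminus C$. Some $D\in\mathcal A'$ avoids $e$, and this $D$ also belongs to $\mathcal A$. Then (3) gives $d_{\mathcal A}(e)=|D|=d_{\mathcal A'}(e)=d_{\mathcal A}(e)+1$, a contradiction.

From now on, fix a fractional vertex $z$ and a basis $\mathcal A$ at $z$. Any further tight odd cycle could be exchanged into $\mathcal A$. Hence
$$\mathcal A\text{ contains every odd cycle that is tight at }z.\tag{4}$$

Let $(y_C)_{C\in\mathcal A}$ be the dual basis of $\mathbb R^E$. That is, $y_C(C)=1$, and $y_C(D)=0$ for $D\in\mathcal A-C$. We claim:

**(5)** *All entries of $y_C$ are nonzero and less than $\frac12$. On each $D\in\mathcal A-C$, exactly one entry of $y_C$ is positive.*

Take the largest $t\ge0$ such that $z'=z+ty_C$ lies in $P$. Then $z'$ is a vertex of $P$, since it is an end of the face on which all members of $\mathcal A-C$ are tight. Suppose that $z'$ is fractional. By (2), the constraint that stops $t$ from growing comes from an odd cycle $C'$ with $z'(C')=1$ and $y_C(C')<0$. Then $\mathcal A-C+C'$ is another basis, which is impossible.

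So $z'$ is a $0/1$ vector, and its support contains a signature $B$. For $D\in\mathcal A-C$ we have $z'(D)=1$, so $|B\cap D|=1$. Comparing values on the members of $\mathcal A$ gives
$$\mathbf 1_B-z=(|B\cap C|-1)\,y_C .$$
The factor $|B\cap C|-1$ is even and nonnegative. It is nonzero because $z$ is fractional, so it is at least $2$. As $0<z_e<1$, the entries of $y_C$ lie in $(0,\frac12)$ on $B$ and are negative outside $B$. This proves (5).

### Step 3. Three cycles through each edge

*Every edge $e$ lies in three members of $\mathcal A$, no two of which share another edge.*

For every edge $f$,
$$\sum_{C\in\mathcal A:\,f\in C}y_C=\mathbf 1_{\{f\}},\tag{6}$$
since both sides take the same value on each member of $\mathcal A$. Take $f=e$ and look at coordinate $e$. All entries are less than $\frac12$, so at least three members $C\ni e$ have $y_C(e)>0$. It now suffices to show that, for each $f\ne e$, only one member $C\ni f$ has $y_C(e)>0$.

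Some member $D$ contains $e$ but not $f$. Otherwise a member avoiding $f$ avoids both edges, so $d(e)=d(f)$ by (3). Then $e$ and $f$ lie in exactly the same members, which is impossible because $\mathcal A$ spans $\mathbb R^E$.

By (3), the sum in (6) has $|D|$ terms. By (5), these terms have exactly $|D|$ positive entries on $D$ in total. At each edge of $D$ their entries are nonzero and add up to zero, so at least one is positive. Hence exactly one is positive at each edge of $D$, and in particular at $e$.

### Step 4. How two cycles meet

Two distinct vertices $v,u$ of an odd cycle $C$ divide it into two *$v$–$u$ arcs*: an even path $C^+$ and an odd path $C^-$.

*If $C,D\in\mathcal A$ both pass through $v$ and $u$, then $C^+=D^+$ or $C^-=D^-$.*

Consider the closed walk formed by $C^+$ and $D^-$, and the one formed by $D^+$ and $C^-$. Both are odd, so each contains an odd cycle and has $z$-length at least $1$. Their total $z$-length is $2$. Since $z>0$, each walk is therefore itself a tight odd cycle, and belongs to $\mathcal A$ by (4). Their incidence vectors add up to $\mathbf 1_C+\mathbf 1_D$. By linear independence the first walk is $C$ or $D$, as required.

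### Step 5. The $K_5$ minor

Fix a non-isolated vertex $v$ of $G$. Let $L$ be the simple graph whose vertices are the edges of $G$ at $v$, with $e$ and $f$ adjacent if some member of $\mathcal A$ contains both. By Step 3, $L$ has minimum degree at least three.

For each edge $ef$ of $L$, choose one member $C_{ef}$ containing $e$ and $f$. A cycle through $v$ has exactly two edges at $v$, so two different chosen cycles share at most one edge at $v$.

For each edge $e$ at $v$, let $T_e$ be the set of vertices $u\ne v$ such that two different chosen cycles share a $v$–$u$ arc starting with $e$. These sets have three properties.

1. *$T_e$ contains the other end of $e$ and induces a connected subgraph.* At least two chosen cycles contain $e$, and an initial segment of a shared arc is a shared arc.

2. *Every vertex $u\neq v$ on two chosen cycles lies in some $T_e$.* This is Step 4.

3. *If $u\in T_e$, then every chosen cycle through $u$ contains $e$.* Let chosen cycles $C\ne C'$ share a $v$–$u$ arc $R$ starting with $e$. Their other arcs $Q,Q'$ are different and have the same sign. By Step 4, a chosen cycle through $u$ that does not contain $R$ has $Q$ and $Q'$ as its two arcs. It is then even, a contradiction.

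The sets $T_e$ are pairwise disjoint. Indeed, by property 3, a vertex of $T_e\cap T_f$ with $e\ne f$ would lie on two chosen cycles that both contain $e$ and $f$.

The path $C_{ef}-v$ runs from $T_e$ to $T_f$, and by property 3 it meets no other set $T_h$. So it contains a path from $T_e$ to $T_f$ whose interior avoids all the sets $T_h$. By property 2, these interiors are pairwise disjoint.

Contract each $T_e$ to a vertex and each of these paths to an edge. This exhibits $L$ as a minor of $G-v$, and by property 1 every vertex of this minor is adjacent to $v$. By the Lemma, $L$ has a $K_4$ minor. Hence $G$ has a $K_5$ minor. This contradiction proves Theorem 2 and completes the proof of Theorem 1. ∎

## Appendix. The clique-web bound

This appendix is independent of the rest. The paper [8] also proves that clique-web inequalities have integrality gap at most $3$, using symmetry reduction and a case analysis. The two estimates in its closing remarks in fact give a gap below $2$, and they have a direct proof.

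Let $q\ge2$, $r\ge0$ and $p=q+2r+1$. The clique-web graph is the complete join of $K_q$ with a certain $q$-regular graph $W$ on $p$ vertices, and all weights are $-1$. Taking $x=1$ on $K_q$ and $x=-1$ on $W$ shows that $\operatorname{ip}\ge q(r+1)$. Let $F$ be the objective value of unit vectors $u_i$.

If $q\ge2r+1$, argue as in [8]. The graph has $pr$ non-edges, so $\|\sum_iu_i\|^2\ge0$ gives
$$F\le\tfrac12(p+q)+pr=q(r+1)+\tfrac12(2r+1)^2<2q(r+1).$$

If $q\le2r$, let $s$ be the mean of the vectors on $K_q$. Expanding the squares gives
$$F=\frac{q(p+1)}2+\frac{q(p-2q)}4\|s\|^2-\frac12\sum_{ij\in E(W)}\|s+u_i+u_j\|^2 .$$
Since $p>2q$ and $\|s\|\le1$, we get $F\le q(q+6r+5)/4<2q(r+1)$.
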